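\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cor}{\mathbf{k}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Db}{\mathsf{D}^{\mathrm{b}}}
\newcommand{\Dc}{\mathsf{D}^{\mathrm{b}}_{\R\mathrm{c}}}
\newcommand{\RD}{\mathrm{D}}
\newcommand{\fX}{X_\infty}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A short proof that the interleaving distance\\ between constructible sheaves is attained}
\author{Claude}
\date{Autonomous unpublished manuscript}
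\maketitle

\begin{abstract}
Let $F$ and $G$ be sheaves, constructible up to infinity, on a real analytic manifold with a good distance. Petit, Schapira and Waas proved that $F$ and $G$ are $a$-isomorphic as soon as their interleaving distance is at most $a$. We give a short proof, based on Verdier duality and finite-dimensional linear algebra, which needs neither the invertibility of the thickening kernels nor a bound on $a$. The original proof tacitly assumes that the distance is subanalytic. We show that this assumption can be removed for $a=0$ and cannot be removed for $a>0$.
\end{abstract}

\section{Introduction}

Lesnick \cite{Les15} showed that the infimum which defines the interleaving distance is attained for finitely presented multi-parameter persistence modules. Kashiwara and Schapira \cite{KS18} defined a similar pseudo-distance for derived sheaves on a normed space, and asked whether sheaves at distance zero are isomorphic. For constructible sheaves on $\R$, a positive answer is due to Berkouk and Ginot \cite{BG18}. The pseudo-distance was extended to good metric spaces in \cite{PS20}. In that setting, Petit, Schapira and Waas \cite[Th.~3.4]{PSW21} proved that $\dist(F,G)\leq a$ implies that $F$ and $G$ are $a$-isomorphic, when the sheaves are constructible up to infinity and $a$ is less than a constant $\alpha_X$. They express two families of $\Hom$ spaces through constructible sheaves on an auxiliary real line, and transport the interleaving equations by inverting the thickening kernels. This inversion requires extra hypotheses on the distance.

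Other non-degeneracy results have appeared since. Guillermou and Viterbo \cite[App.~B]{GV22} treat limits of constructible sheaves, using homotopy limits and the Mittag-Leffler property of a system of $\Hom$ spaces. Asano, Ike, Kuo and Li \cite{AIKL25} treat constructible sheaves whose micro-support is displaced by a positive isotopy. Bauer, Gusel and Scoccola \cite{BGS26} treat q-tame persistence modules, by passing to a limit of interleavings.

Here we give a shorter proof of the theorem of \cite{PSW21}, valid for every $a\geq0$ and without the extra hypotheses. The whole argument is Lemma~\ref{le:main} and the proof of Theorem~\ref{th:main}. Like Guillermou and Viterbo, we use a Mittag-Leffler property, and like Lesnick and \cite{PSW21}, we lift a single interleaving. Two observations make the proof short. First, duality turns the $\Hom$ spaces into an inductive system of finite-dimensional spaces, where the property we need is checked on a basis. Second, the interleaving equations for the lifted morphisms follow from naturality and one injectivity statement. No auxiliary variable, inverse kernel, homotopy limit or limit of interleavings is involved.

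One point about the statement must be made explicit. The proof of \cite[Lem.~3.3]{PSW21} treats the constant sheaf on $\{(x,y,t);\,d(x,y)\leq t\}$ as constructible up to infinity. It thus assumes that this set is subanalytic up to infinity, although the theorem does not say so. Our hypothesis \eqref{hyp:sa} is a consequence of that assumption. Section~\ref{se:wild}, which is not used in the proof of the theorem, shows what happens without it: the case $a=0$ remains true for every good distance, and the case $a>0$ becomes false.

\section{Review}

We fix a field $\cor$ and use the notation of \cite{KS90}. In particular, $\RD$ is the Verdier duality functor. The dual of a vector space $V$ is written $V^*$.

\subsection{Kernels}

Let $X$ be a manifold, with projections $q_1,q_2\colon X\times X\to X$. A kernel $K\in\Db(\cor_{X\times X})$ acts on $\Db(\cor_X)$ by $F\circ K=\mathrm{R}q_{2!}(q_1^{-1}F\otimes K)$. For $Z$ closed in $X\times X$ and $U$ open in $X$, the projection formula gives
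\begin{equation}\label{eq:proj}
H^0_c\bigl(U;(F\circ\cor_Z)\otimes E\bigr)\simeq H^0_c\bigl(Z\cap(X\times U);F\boxtimes E\bigr),
\end{equation}
compatibly with shrinking $Z$ and enlarging $U$.

On a locally compact space, cohomology with compact supports commutes with filtered inductive limits of sheaves \cite[Ch.~II, Th.~4.12.1]{Go58}. Hence, if closed sets $Z_\eps$ decrease to $Z$ as $\eps$ decreases to $0$, then
\begin{equation}\label{eq:cont}
\varinjlim_{\eps>0}H^j_c(Z_\eps;K)\simeq H^j_c(Z;K)
\end{equation}
for any sheaf $K$, and by truncation for any bounded complex. Likewise, $H^j_c$ commutes with filtered unions of open sets.

\subsection{Distances}

Let $d$ be a distance defining the topology of $X$. We write $B_a(x)$ for the closed ball and set $\Delta_a=\{(x,y);\,d(x,y)\leq a\}$. The distance is \emph{good} \cite{PS20} if, for some $\alpha_X>0$ and all $a,b\geq0$ with $a+b\leq\alpha_X$, every non-empty intersection $B_a(x)\cap B_b(y)$ is contractible, both projections $\Delta_a\to X$ are proper, and the composite of the relations $\Delta_a$ and $\Delta_b$ is $\Delta_{a+b}$.

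By \cite[\S\S1.2, 2.1]{PS20}, a good distance defines endofunctors $T_a$ ($a\geq0$) of $\Db(\cor_X)$ and a transitive system of morphisms of functors $\rho_{a,b}\colon T_b\to T_a$ ($a\leq b$), with the following properties.
\begin{itemize}
\item[(T1)] For $a\leq b\leq\alpha_X$, one has $T_aF=F\circ\cor_{\Delta_a}$, and $\rho_{a,b}$ comes from the restriction $\cor_{\Delta_b}\to\cor_{\Delta_a}$. In particular $T_0=\mathrm{id}$.
\item[(T2)] There are isomorphisms $T_aT_{a'}\simeq T_{a+a'}$, which identify $\rho_{a+a',b+b'}$ with the morphism $T_bT_{b'}\to T_aT_{a'}$ induced by $\rho_{a,b}$ and $\rho_{a',b'}$.
\end{itemize}

\subsection{Constructible sheaves}

Let $X$ be real analytic and let $G\in\Dc(\cor_X)$ be $\R$-constructible. Then $G\simeq\RD\RD G$ \cite[\S\S3.4, 8.4]{KS90}. Verdier duality therefore gives, functorially in $E\in\Db(\cor_X)$,
\begin{equation}\label{eq:dual}
\Hom(E,G)\simeq\Hom(E\otimes\RD G,\omega_X)\simeq H^0_c(X;E\otimes\RD G)^*.
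\end{equation}
An $\R$-constructible sheaf with compact support has finite-dimensional cohomology \cite[\S8.4]{KS90}.

A \emph{b-analytic manifold} $\fX=(X,\widehat X)$ is a relatively compact subanalytic open set $X$ in a real analytic manifold $\widehat X$. A subset of $X$ is \emph{b-subanalytic} if it is subanalytic in $\widehat X$. A sheaf on $X$ is \emph{b-constructible}, or constructible up to infinity, if its extension by zero to $\widehat X$ is $\R$-constructible. Such sheaves form a category $\Dc(\cor_{\fX})$, and their cohomology with compact supports is finite-dimensional. By \cite[\S2.2]{Sc20}, this category is stable under $\otimes$, under $\RD$, and under $F\mapsto F\circ\cor_Z$ for $Z$ closed and b-subanalytic in $X\times X$.

\section{Main theorem}

Let $\fX$ be a b-analytic manifold with a good distance. Throughout this section we assume:
\begin{equation}\label{hyp:sa}
\text{$\Delta_\eps$ is b-subanalytic in $X\times X$ for all small $\eps>0$.}
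\end{equation}
Every $T_b$ is an iterate of such a $T_\eps$, and hence preserves $\Dc(\cor_{\fX})$.

For $u\colon T_aF\to G$, $v\colon T_aG\to F$ and $b\geq a$, set
\[
u_b=u\circ\rho_{a,b}\colon T_bF\to G,\qquad v*u=v\circ T_a(u)\colon T_{2a}F\to F.
\]
The naturality of $\rho_{a,b}$ reads $\rho_{a,b}\circ T_b(u)=T_a(u)\circ\rho_{a,b}$. Together with (T2), it gives
\begin{equation}\label{eq:nat}
v_b*u_b=(v*u)_{2b}.
\end{equation}

\begin{definition}[\cite{KS18,PS20}]
The pair $(u,v)$ is an \emph{$a$-isomorphism} if $v*u=\rho_{0,2a}$ and $u*v=\rho_{0,2a}$. When such a pair exists, $F$ and $G$ are \emph{$a$-isomorphic}. The infimum of these $a$ is $\dist(F,G)$.
\end{definition}

A $0$-isomorphism is a pair of inverse isomorphisms. By \eqref{eq:nat}, $a$-isomorphic sheaves are $b$-isomorphic for all $b\geq a$.

\begin{lemma}\label{le:main}
Let $F,G\in\Dc(\cor_{\fX})$ and $a\geq0$. Set $H_b=\Hom(T_bF,G)$.
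\begin{itemize}
\item[\rm(i)] For all $b>a$ close enough to $a$, the map $H_a\to H_b$ is injective.
\item[\rm(ii)] Fix $b>a$. For all $c>a$ close enough to $a$, the spaces $H_a$ and $H_c$ have the same image in $H_b$.
\end{itemize}
\end{lemma}

\begin{proof}
The spaces $V_b=H^0_c(X;T_bF\otimes\RD G)$ are finite-dimensional, and $H_b\simeq V_b^*$ by \eqref{eq:dual}. By (T2) and \eqref{eq:proj}, $V_{a+\eps}\simeq H^0_c(\Delta_\eps;T_aF\boxtimes\RD G)$ for $0\leq\eps\leq\alpha_X$. Hence \eqref{eq:cont} gives
\[
\varinjlim_{b>a}V_b\simeq V_a.
\]

(i) For $b$ close to $a$, a basis of $V_a$ lifts to $V_b$. Then $V_b\to V_a$ is surjective, and its transpose is injective.

(ii) For $c$ close to $a$, a basis of $\ker(V_b\to V_a)$ is sent to zero in $V_c$. Then $V_b\to V_a$ and $V_b\to V_c$ have the same kernel, and their transposes have the same image.
\end{proof}

\begin{theorem}\label{th:main}
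Let $\fX$ be a b-analytic manifold whose distance is good and satisfies \eqref{hyp:sa}. Let $a\geq0$. Any $F,G\in\Dc(\cor_{\fX})$ with $\dist(F,G)\leq a$ are $a$-isomorphic. In particular, $\dist(F,G)=0$ implies $F\simeq G$.
\end{theorem}

\begin{proof}
By Lemma~\ref{le:main}~(i), applied at $2a$, there is $b>a$ such that $w\mapsto w_{2b}$ is injective on $\Hom(T_{2a}F,F)$ and on $\Hom(T_{2a}G,G)$. Choose $c$ with $a<c\leq b$ as in Lemma~\ref{le:main}~(ii), for both pairs $(F,G)$ and $(G,F)$.

Since $\dist(F,G)<c$, there is a $c$-isomorphism $(u',v')$. By the choice of $c$, there are $u\colon T_aF\to G$ and $v\colon T_aG\to F$ with $u_b=u'_b$ and $v_b=v'_b$. By \eqref{eq:nat},
\begin{equation}\label{eq:chain}
(v*u)_{2b}=v_b*u_b=v'_b*u'_b=(v'*u')_{2b}=\rho_{0,2b}=(\rho_{0,2a})_{2b}.
\end{equation}
By the choice of $b$, we get $v*u=\rho_{0,2a}$. Symmetrically, $u*v=\rho_{0,2a}$.
\end{proof}

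\section{Distances which are not subanalytic}\label{se:wild}

We keep the notation above and drop hypothesis \eqref{hyp:sa}.

\subsection{The case $a=0$}

The spaces $V_b$ may now have infinite dimension. As in \cite[App.~B]{GV22}, one recovers maps of finite rank by working on relatively compact open sets. The next result applies to b-constructible sheaves, and also to constructible sheaves with compact support, so it contains \cite[Cor.~3.5]{PSW21}.

\begin{proposition}\label{pr:zero}
Let $X$ be a real analytic manifold with any good distance. Let $F,G\in\Dc(\cor_X)$, and assume that $\Hom(F,F)$ and $\Hom(G,G)$ are finite-dimensional. If $\dist(F,G)=0$, then $F\simeq G$.
\end{proposition}

\begin{proof}
Below, $U$ and $U'$ denote relatively compact subanalytic open subsets of $X$, and $0<2b\leq\alpha_X$. For any pair $(F,G)$ of constructible sheaves, define $V_b$ as before and set $V_b(U)=H^0_c(U;T_bF\otimes\RD G)$. The dual of $V_b(U)$ is $\Hom((T_bF)|_U,G|_U)$. We still have $V_0\simeq\varinjlim_bV_b$, and moreover $V_b\simeq\varinjlim_UV_b(U)$.

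\smallskip
(i) For the pairs $(F,F)$ and $(G,G)$, the space $V_0$ is finite-dimensional. So we can fix $b$ and $U$ such that $V_{2b}(U)\to V_0$ is surjective for both pairs. An endomorphism $w$ of $F$ or of $G$ is then determined by $w_{2b}|_U$. We also fix $U'$ containing the compact set $q_1(\Delta_b\cap(X\times\overline U))$. By (T1), the functor $E\mapsto(T_bE)|_U$ factors through the restriction to $U'$.

\smallskip
(ii) Now consider the pair $(F,G)$. Let $Z\subset\Delta_b$ be a compact subanalytic neighborhood of the compact set $\Delta_0\cap(X\times\overline{U'})$, for instance a finite union of closed coordinate balls. By compactness, $\Delta_\eps\cap(X\times\overline{U'})\subset Z$ for some $\eps$ with $0<\eps\leq b$. By \eqref{eq:proj}, the map $V_b(U')\to V_\eps$ factors through the finite-dimensional space $H^0_c(Z\cap(X\times U');F\boxtimes\RD G)$, so its image $I$ is finite-dimensional. For $c>0$ small, a basis of $\ker(I\to V_0)$ is sent to zero in $V_c$. Then $V_b(U')\to V_0$ and $V_b(U')\to V_c$ have the same kernel. Transposing, for each $u'\colon T_cF\to G$ there is $u\colon F\to G$ with $u_b=u'_b$ on $U'$. The same holds for the pair $(G,F)$.

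\smallskip
(iii) Apply (ii) to a $c$-isomorphism $(u',v')$, and let $u,v$ be the resulting morphisms. By the choice of $U'$, the equalities \eqref{eq:chain}, with $a=0$, hold on $U$. Hence $v\circ u=\mathrm{id}_F$ by (i). Symmetrically, $u\circ v=\mathrm{id}_G$.
\end{proof}

\subsection{The case $a>0$}

Besides goodness, \cite[(2.4)]{PSW21} requires that $\{d(x,y)<a\}$ and $\{d(x,y)<t\}$ be locally topologically convex in $X\times X$ and in $X\times X\times\mathopen]-\infty,\alpha_X[$ respectively, and that $\mathrm{R}\Gamma(X;\cor_{B_a(x)\cap B^\circ_a(y)})\simeq0$ for $x\neq y$. Here $0<a\leq\alpha_X$ and $B^\circ_a$ is the open ball. These conditions cannot replace \eqref{hyp:sa}. Our example encodes a system of quadratic equations in an interleaving, an idea used in \cite{BBK20} for another purpose.

\begin{proposition}\label{pr:counter}
Let $\cor=\Q$. There exist a b-analytic manifold with a good distance satisfying \cite[(2.4)]{PSW21}, a number $0<a<\alpha_X$, and two constructible sheaves $F,G$ with compact support, such that $\dist(F,G)\leq a$ but $F$ and $G$ are not $a$-isomorphic.
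\end{proposition}

\begin{proof}
We first construct the sheaves, and make them constructible in the last step.

\smallskip
(i) Let $M=(\R^2/\Z^2)\times(\R/\Z)$, with its flat distance $d_M$. Endow $X=M\times\R$ with the distance $d=d_M(m,m')+|t-t'|$. The balls of radius $1/4$ in $X$ are isometric to those of a normed space. Normed spaces are good and satisfy \cite[(2.4)]{PSW21}, by \cite{PS20}. Hence so does $X$, with $\alpha_X=1/20$. We take $a=1/60$.

For a local system $N$ on $M$ and $1$-Lipschitz functions $f\leq g$ on $M$, let $N[f,g)$ be the pull-back of $N$ to $\{f(m)\leq t<g(m)\}$, extended by zero to $X$. Let $\tau_b(m,t)=(m,t+b)$, with $0\leq b\leq\alpha_X$. Restriction from $\Delta_b$ to $\{(\tau_bx,x);\,x\in X\}$ defines a morphism of functors $T_b\to\tau_b^{-1}$. We claim that it induces
\begin{equation}\label{eq:shift}
T_b\bigl(N[f,g)\bigr)\simeq N[f-b,g-b).
\end{equation}
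Indeed, since $f$ is $1$-Lipschitz, the compact set $B_b(x)\cap\{t\geq f\}$ is either empty or star-shaped with respect to $\tau_bx$. So $T_b\to\tau_b^{-1}$ is an isomorphism on $N_{\{t\geq f\}}$, and likewise on $N_{\{t\geq g\}}$. The sheaf $N[f,g)$ is the kernel of the surjection from the first to the second, which proves the claim. Under \eqref{eq:shift}, $T_b$ acts on morphisms by translation, and $\rho_{0,b}$ is the identity on the stalks where both its source and its target are non-zero.

If $f\leq f'$ and $g\leq g'$, the intersection $\{f'\leq t<g\}$ is closed in $\{f\leq t<g\}$ and open in $\{f'\leq t<g'\}$. Therefore
\begin{equation}\label{eq:hom}
\Hom\bigl(N[f,g),N'[f',g')\bigr)\simeq\Hom\bigl(N|_{\{f'<g\}},N'|_{\{f'<g\}}\bigr).
\end{equation}

\smallskip
(ii) Let $L$ be the local system on $M$ with stalk $\Q^2\oplus\Q$ on which $(\gamma,l)\in\Z^2\times\Z$ acts by $(x,s)\mapsto(x,s+\det(\gamma,x))$. Let $\pi\colon L\to\Q^2_M$ be the projection. The morphisms $L\to\Q_M$ are the $\lambda\circ\pi$ with $\lambda\in(\Q^2)^*$.

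Enumerate the primitive vectors of $\Z^2$ as $\gamma_1,\gamma_2,\dots$. Choose an open annulus $A_n\subset\R^2/\Z^2$ around a closed geodesic of direction $\gamma_n$, and pairwise disjoint open arcs $I_n\subset\R/\Z$. Set $W_n=A_n\times I_n$ and $W=\bigcup_nW_n$. The sections of $L$ on $W_n$ are the vectors fixed by $\gamma_n$, so
\begin{equation}\label{eq:line}
\pi\bigl(\Gamma(W_n;L)\bigr)=\Q\gamma_n.
\end{equation}
The function $h=\min(a/2,\,d_M(\cdot,M\setminus W))$ is $1$-Lipschitz, and $\{h>0\}=W$. On $W_n$ it is bounded by the length of $I_n$. Hence, for $\eps>0$, the set $\{h>\eps\}$ is contained in finitely many $W_n$. We set
\[
F=\Q_M[0,2a+h),\qquad G=L[a,3a/2).
\]

\smallskip
(iii) Let $a\leq b<3a/2$. By \eqref{eq:shift} and \eqref{eq:hom}, a morphism $u\colon T_bF\to G$ is a section of $L$ on $\{h>b-a\}$, and a morphism $v\colon T_bG\to F$ is a form $\lambda\in(\Q^2)^*$. The same formulas give $\Hom(T_{2b}G,G)=0$ and $\Hom(T_{2b}F,F)\simeq\Gamma(\{h>2(b-a)\};\Q_M)$. Computing on stalks, $(u,v)$ is a $b$-isomorphism if and only if
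\begin{equation}\label{eq:quad}
\lambda(\pi(u))=1\quad\text{on }\{h>2(b-a)\}.
\end{equation}
If $b>a$, only finitely many $W_n$ meet $\{h>b-a\}$. Choose $\lambda$ which vanishes on none of the corresponding $\gamma_n$. Then \eqref{eq:line} provides $u$ satisfying \eqref{eq:quad}. Thus $\dist(F,G)\leq a$. If $b=a$, then \eqref{eq:line} and \eqref{eq:quad} force $\lambda(\gamma_n)\neq0$ for all $n$. This is impossible, since every linear form on $\Q^2$ vanishes on some primitive vector.

\smallskip
(iv) Let $\varphi$ be the homeomorphism of $X$ which is the identity for $t\leq3a/2$ and is given for $t\geq3a/2$ by
\[
\varphi(m,t)=\Bigl(m,\ \frac{3a}{2}+\frac{a}{a+2h(m)}\Bigl(t-\frac{3a}{2}\Bigr)\Bigr).
\]
Then $\varphi_*F\simeq\Q_M[0,2a)$ and $\varphi_*G\simeq G$ are constructible with compact support on the b-analytic manifold $(M\times\R,\,M\times\mathbb{P}^1(\R))$. Transport the distance $d$ by $\varphi$. All the properties proved in (i) and (iii) are invariant under isometries, so $\varphi_*F$ and $\varphi_*G$ are as required.
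\end{proof}

\end{document}
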